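# Uniform estimates in fully nonlinear periodic homogenization by a single blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the global $C^{1,\alpha}$ and $C^{1,1}$ estimates of Kim and Lee for $F(D^2u,x/\varepsilon)=f$. One blow-up argument covers both estimates, interior and boundary points, and scales above and below $\varepsilon$. It uses no boundary layer correctors, no derivatives of correctors and no rate of homogenization. The $C^{1,1}$ estimate becomes linear in the data and no longer requires $F$ to be differentiable.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain and let $\varepsilon>0$. We consider

$$F(D^2u,x/\varepsilon)=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega. \tag{1}$$

Equations and differential inequalities are understood in the viscosity sense, for continuous functions. Let $\mathcal M^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. An operator $G$ on symmetric matrices is *elliptic* if

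$$\mathcal M^-(X-Y)\le G(X)-G(Y)\le \mathcal M^+(X-Y).$$

Throughout, $F(M,y)$ is elliptic in $M$, is $\mathbb Z^n$-periodic in $y$, and satisfies

$$F(0,y)=0,\qquad |F(M,y)-F(M,z)|\le\kappa|M|\,|y-z|^\gamma. \tag{2}$$

These are the conditions $S_0$ and $R_0$ of [KL], up to a dimensional factor in the ellipticity constants. As in [KL], the effective operator $\bar F(M)$ is the unique constant for which the cell problem $F(M+D^2w,y)=\bar F(M)$ has a periodic solution.

Let $m\in\{1,2\}$ and $0<\theta\le1$. Following [KL], we write $G\in S_m(A,\theta)$ if $G$ is elliptic, $G(0)=0$, and every solution $v\in C(\overline{B_1})$ of $G(N+D^2v)=G(N)$ in $B_1$ satisfies

$$\|v\|_{C^{m,\theta}(B_{1/2})}\le A\|v\|_{L^\infty(B_1)}.$$

Here $N=0$ if $m=1$, and $N$ is an arbitrary symmetric matrix if $m=2$.

**Theorem 1.** *Suppose that $F(\cdot,y)\in S_m(\bar\kappa,\bar\gamma)$ for all $y$ and that $\bar F\in S_m(\bar c,\bar\alpha)$. Let $u\in C(\overline\Omega)$ solve (1).*

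*(i) If $m=1$, $0<\beta<\min\{\bar\alpha,\bar\gamma\}$ and $\partial\Omega\in C^{1,\beta}$, then*

$$\|u\|_{C^{1,\beta}(\overline\Omega)}\le C\big(\|f\|_{L^\infty(\Omega)}+\|g\|_{C^{1,\beta}(\partial\Omega)}\big).$$

*(ii) If $m=2$, $0<\alpha<1$ and $\partial\Omega\in C^{2,\alpha}$, then*

$$\|u\|_{C^{1,1}(\overline\Omega)}\le C\big(\|f\|_{C^\alpha(\overline\Omega)}+\|g\|_{C^{2,\alpha}(\partial\Omega)}\big).$$

*The constants depend only on $n,\lambda,\Lambda,\kappa,\gamma,\bar\kappa,\bar\gamma,\bar c,\bar\alpha$, on $\beta$ or $\alpha$, on $\operatorname{diam}\Omega$, and on the size and norms of the boundary charts. They do not depend on $\varepsilon$.*

In (i) we use only the inequalities $|F(D^2u,x/\varepsilon)|\le\|f\|_\infty$, so $f$ need not be continuous.

### Previous results

The linear case is due to Avellaneda and Lin [AvL]. Armstrong and Lin [ArL] proved large-scale interior $C^{1,1}$ estimates for linear random equations, using an algebraic rate of homogenization. Uniform Sobolev estimates for (1) are studied in [K].

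The nonlinear theorem is due to Kim and Lee [KL, Theorem 1.1], and theirs is the only proof we know. It has four approximation lemmas and four iteration lemmas. The boundary $C^{1,1}$ step linearizes $F$ at the Hessians of interior and boundary layer correctors, and controls the resulting nonperiodic operators by a uniform $W^{2,p}$ estimate. This step requires $D_MF$ to be Lipschitz in $M$ and Hölder in $y$ (their condition $R_1$).

### What is new

The main contribution is the proof, which consists of two short lemmas and one proposition and uses nothing from [KL]. It also gives more.

- Condition $R_1$ is removed. Thus (ii) applies to every concave $F$ as above, including nonsmooth Bellman operators. It also applies to the nonconcave examples of [KL, Proposition 8.6], for which the boundary estimate was not obtained [KL, Remark 8.7].
- The bound in (ii) is linear in the data.
- Part (i) holds in $C^{1,\beta}$ domains, and its exponent is not limited by $\gamma$.

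### The exponent in (i)

In [KL] one has $\alpha<\bar\alpha$ and $\gamma<\bar\gamma$. Their Theorem 1.1(i) is printed with the exponent $\min\{\alpha,\bar\gamma\}$. It is deduced without further argument from their Theorems 4.1 and 5.1, which give $\min\{\alpha,\gamma\}$, so the bar appears to be a misprint.

Theorem 1 gives the exponent $\min\{\alpha,\gamma\}$ in all cases, and the printed exponent whenever $\alpha<\bar\gamma$. If $\alpha\ge\bar\gamma$, it gives every exponent below $\bar\gamma$, but **we do not prove the endpoint $\bar\gamma$ itself**, and neither does [KL]. This endpoint is not a question of homogenization. Proposition 4(a) gives the exponent $\alpha$ at all scales $r\ge\varepsilon$. What would remain is an endpoint form of Caffarelli's classical $C^{1,\alpha}$ estimate, which to our knowledge is not known; see [ST] for recent work.

### The idea

We approximate $u$ by ordinary polynomials. For (ii), the estimate to aim for is

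$$\min_{\deg P\le2}\|u-P\|_{L^\infty(\Omega\cap B_r(x_0))}\le C(r^{2+\beta}+\varepsilon^2).$$

If it fails, it fails at a radius with $\varepsilon^2\ll r^{2+\beta}$. The corrector has size $O(\varepsilon^2)$, so it disappears in the blow-up at that radius, together with the error it makes on the boundary. The extra term $\varepsilon^2$ is harmless because $\varepsilon^2/r^2$ is summable over dyadic $r\ge\varepsilon$.

Reducing Schauder estimates to Liouville theorems goes back to Simon [Sim]; for blow-ups with best approximating polynomials, see Serra [Se]. Uncorrected polynomials are used in the linear interior theory of [ArL]. We identify the limit equation by a form of Evans's perturbed test function method [E].

## 2. Classical tools

We use the Harnack inequality, the weak and strong maximum principles, and the stability of viscosity solutions [CC]. We also use three facts, none of which involves homogenization.

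**(A) Hölder estimate up to the boundary** ([Sir, Theorem 2]; see also [SS, Proposition 2.6]). Let $W$ be a bounded open set with a uniform exterior cone condition. Suppose that $v\in C(\overline W)$ satisfies $|v|\le L$, $\mathcal M^+(D^2v)\ge-L$ and $\mathcal M^-(D^2v)\le L$ in $W$. Then, for $z\in\overline W$ and $\rho\le1$,

$$\operatorname*{osc}_{W\cap B_\rho(z)}v\le C\Big(\rho^\mu+\operatorname*{osc}_{\partial W\cap B_{\sqrt\rho}(z)}v\Big).$$

Here $C$ and $\mu\in(0,\frac12]$ depend only on $n,\lambda,\Lambda,L$, the cone and $\operatorname{diam}W$.

**(B) Comparison** [IL, Theorem III.1 and §V.1]. Let $H(X,y)$ be elliptic in $X$, with $|H(X,y)-H(X,z)|\le L(1+|X|)|y-z|$. Then comparison holds for $H(D^2v,y)-\tau v=\text{const}$, in balls if $\tau\ge0$ and on the torus if $\tau>0$. Perron's method gives the corresponding solutions. For constants $a,b$, it follows that

$$H(D^2u,y)\ge a,\quad H(D^2v,y)\le b\quad\Longrightarrow\quad\mathcal M^+(D^2(u-v))\ge a-b. \tag{3}$$

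Indeed, suppose that $\varphi$ is smooth and that $u-v-\varphi$ has a strict local maximum at a point where $\mathcal M^+(D^2\varphi)<a-b$. Then $v+\varphi$ is a supersolution of $H=a$ near that point, contrary to comparison.

**(C) Krylov's flat boundary estimate** [SS, Lemma 4.1]. There are $\beta_0\in(0,1)$ and $C$, depending only on $n,\lambda,\Lambda$, with the following property. Let $G$ be elliptic with $G(0)=0$. If $G(D^2v)=0$ in $B_1^+$ and $v=0$ on the flat boundary, then some polynomial $Q$ of degree at most two satisfies

$$|v(x)-Q(x)|\le C\|v\|_{L^\infty(B_1^+)}|x|^{2+\beta_0}\quad\text{in }B_{1/2}^+.$$

**Notation.** Fix $m$, $A$, $\theta$ and an exponent $\beta$ such that

$$0<\beta<\theta,\qquad\text{and also }\ \beta<\min\{\beta_0,\gamma\}\ \text{ if }m=2. \tag{4}$$

Put

$$s=m+\beta,\qquad \sigma=\min\{s,2\}.$$

Let $\mathcal P_m$ be the polynomials of degree at most $m$, with norm $\|P\|=\sum_{j\le m}|D^jP(0)|$. *Dyadic* means belonging to $\{1,\frac12,\frac14,\dots\}$.

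## 3. Two lemmas

**Lemma 2 (subtracting a corrector).** *For each $M$ there is a continuous periodic function $w_M$, with $|w_M|\le C(n,\lambda,\Lambda)|M|$, that has the following property. If $a\le F(D^2u,x/\varepsilon)\le b$ in an open set, then in that set $z=u-\frac12x\cdot Mx-\varepsilon^2w_M(x/\varepsilon)$ satisfies*

$$\mathcal M^+(D^2z)\ge a-\bar F(M),\qquad \mathcal M^-(D^2z)\le b-\bar F(M).$$

*Proof.* By scaling we may take $\varepsilon=1$. If $F$ were Lipschitz in $y$, we could apply (3) to $u$ and a solution of the cell problem. Since $F$ is only Hölder, we approximate it from both sides.

Let $F_\eta$ be the mollification of $F$ in $y$ at scale $\eta$, and set

$$F_\eta^\pm(X,y)=F_\eta(X,y)\pm\kappa\eta^\gamma|X|.$$

Then $F_\eta^-\le F\le F_\eta^+$. For small $\eta$, fact (B) applies to $F^\pm_\eta$, with ellipticity constants tending to $\lambda,\Lambda$. Let $w_\eta^\pm$ be the periodic solution of

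$$F_\eta^\pm(M+D^2w,y)=\eta w.$$

Comparison with constants gives $|\eta w_\eta^\pm|\le C|M|$. By periodicity, the Harnack inequality and the Hölder estimate, the functions $w_\eta^\pm-\min w_\eta^\pm$ have Hölder norm at most $C|M|$. Along a sequence $\eta\to0$ they converge uniformly to functions $w^\pm$, and $\eta w_\eta^\pm$ converge uniformly to constants. By stability, $w^\pm$ solve the cell problem, so both constants equal $\bar F(M)$.

Since $F_\eta^+(D^2u,y)\ge a$, (3) and stability give the first inequality of the lemma with $w^+$ in place of $w_M$. Symmetrically, the second holds with $w^-$. Applying the first to $u=\frac12y\cdot My+w^-$ gives $\mathcal M^+(D^2(w^--w^+))\ge0$. By the strong maximum principle, the periodic function $w^--w^+$ is constant. Take $w_M=w^+$. ∎

**Lemma 3 (Liouville).** *Let $G_k\in S_m(A,\theta)$ and $t_k>0$. Suppose that*

$$H_k(N)=t_k^{-1}\big(G_k(M_k+t_kN)-c_k\big) \tag{5}$$

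*converges locally uniformly to $H(N)$, where $M_k=0$ and $c_k=0$ if $m=1$. Let $V$ be $\mathbb R^n$ or an open half-space. Suppose that $v\in C(\overline V)$ solves $H(D^2v)=0$ in $V$, satisfies $|v|\le C(1+|x|)^s$, and agrees on $\partial V$ with an element of $\mathcal P_m$. Then $v\in\mathcal P_m$.*

*Proof.* There is $Q\in\mathcal P_m$ with $Q=v$ on $\partial V$ and $H(D^2Q)=0$. For $m=1$ this holds because $H(0)=0$. For $m=2$, use ellipticity and add a suitable multiple of $\operatorname{dist}(x,\partial V)^2$, or of $|x|^2$ if $V=\mathbb R^n$.

Replace $v$ by $v-Q$ and $H_k$ by $H_k(D^2Q+\cdot)-H_k(D^2Q)$. We may then assume that $H_k\in S_m(A,\theta)$, that $H(0)=0$, and that $v=0$ on $\partial V$.

If $V=\mathbb R^n$, solve $H_k(D^2v_k)=0$ in $B_R$ with $v_k=v$ on $\partial B_R$. By (A), stability and uniqueness, $v_k\to v$ uniformly. The estimate defining $S_m$ passes to the limit and gives

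$$[D^mv]_{C^\theta(B_{R/2})}\le CR^{s-m-\theta}\to0\quad\text{as }R\to\infty.$$

If $V$ is a half-space, we may assume that $V=\{x_n>0\}$. For $R\ge1$, fact (C) gives $Q_R\in\mathcal P_2$ with

$$|v-Q_R|\le CR^{s-2-\beta_0}|x|^{2+\beta_0}\quad\text{in }B_{R/2}^+.$$

Since $s<2+\beta_0$, the function $v$ is a locally uniform limit of elements of $\mathcal P_2$, so $v\in\mathcal P_2$. If $m=1$, the growth bound makes $v$ affine. ∎

## 4. The blow-up

We treat interior and boundary points together. In orthonormal coordinates $(x',x_n)$, not necessarily aligned with the period lattice, let

$$U=\{x_n>\phi(x')\},\qquad \phi(0)\le0,\qquad \|D\phi\|_{C^{m-1,\beta}(\mathbb R^{n-1})}\le1.$$

Write $U_r=U\cap B_r$. The choice $\phi\equiv-2$ gives $U_1=B_1$. Let $u\in C(\overline{U_1})$ solve

$$F(D^2u,x/\varepsilon)=f\ \text{ in }U_1,\qquad u(x)=h(x')\ \text{ on }\partial U\cap B_1, \tag{6}$$

where $h$ is defined on the unit ball $B_1'\subset\mathbb R^{n-1}$. Set

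$$K=\|u\|_{L^\infty(U_1)}+[D^mh]_{C^\beta(B_1')}+\begin{cases}\|f\|_{L^\infty(U_1)},&m=1,\\ [f]_{C^\beta(U_1)},&m=2,\end{cases}$$

and

$$E(r)=\min_{P\in\mathcal P_m}\|u-P\|_{L^\infty(U_r)}.$$

The function $E$ is nondecreasing and $E\le K$. Let $P_r$ be a minimizer.

Since $U\supset\{x_n>|x'|\}$, the set $U_r$ contains $B_{r/4}(re_n/2)$. Hence

$$|D^jP(0)|\le Cr^{-j}\|P\|_{L^\infty(U_r)}\qquad(P\in\mathcal P_m,\ 0\le j\le m). \tag{7}$$

Apply this to $P_1$, and to $P_{\rho/2}-P_\rho$, which is bounded by $2E(\rho)$ on $U_{\rho/2}$. For dyadic $r\le R$ we obtain

$$\|P_1\|\le CK,\qquad |D^j(P_r-P_R)(0)|\le C\sum_{\substack{r<\rho\le R\\ \rho\text{ dyadic}}}\rho^{-j}E(\rho). \tag{8}$$

**Proposition 4.** *There are $\delta\in(0,1]$ and $C$, depending only on $n,\lambda,\Lambda,\kappa,\gamma,A,\theta,\beta$, such that for all dyadic $r$:*

*(a) if $\bar F\in S_m(A,\theta)$, then $E(r)\le CK(r^s+\varepsilon^\sigma)$;*

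*(b) if $F(\cdot,0)\in S_m(A,\theta)$ and $\varepsilon\ge1/\delta$, then $E(r)\le CKr^s$.*

*Proof.* We show that the following holds for some $\delta$.

> **Claim.** Let $K\le\delta$, let $r$ be dyadic, and suppose that $E(R)\le R^s$ for all dyadic $R\ge r$. Assume either the hypothesis of (a) together with $\varepsilon^\sigma\le\delta r^s$, or the hypotheses of (b). Then $E(r)\le(r/2)^s$.

The Claim implies the proposition. Multiplying $u$ by $t>0$ replaces $F$ by $tF(\cdot/t,y)$, which preserves all hypotheses. So we may assume that $K=\delta$, and then $E(1)\le1$. Since $E(r/2)\le E(r)$, the Claim can be iterated.

In case (b) this gives $E(r)\le r^s$ for all dyadic $r$. In case (a) it gives $E(r)\le r^s$ for dyadic $r\ge r_*$, where $r_*$ is the largest dyadic number with $r_*^s<\varepsilon^\sigma/\delta$. For $r<r_*$ we have $E(r)\le E(r_*)<\varepsilon^\sigma/\delta$.

Suppose now that the Claim fails for each $\delta=1/k$, and index the counterexamples by $k$. We pass to subsequences freely. In particular, we may assume that all counterexamples fall under the same case, (a) or (b).

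**Step 1: rescaling.** Since $(r_k/2)^s<E_k(r_k)\le1/k$, we have $r_k\to0$. Let $p_k$ be the minimizing polynomial at radius $r_k$. By (8) and dominated convergence,

$$\|p_k\|\le \frac Ck+C\sum_{\rho\text{ dyadic}}\min\Big\{\rho^\beta,\frac{\rho^{-m}}k\Big\}\longrightarrow0. \tag{9}$$

Define

$$v_k(x)=r_k^{-s}(u_k-p_k)(r_kx),\qquad \psi_k(x')=\frac{\phi_k(r_kx')}{r_k},\qquad V_k=\{x_n>\psi_k(x')\}.$$

For dyadic $R\ge r_k$, the sum in (8) is at most $CR^{s-j}$, because $s>m\ge j$. Hence $|u_k-p_k|\le CR^s$ on the part of the domain in $B_R$. This and the failure of the Claim give

$$|v_k|\le C(1+|x|)^s\ \text{ in }V_k\cap B_{1/r_k},\qquad \min_{P\in\mathcal P_m}\|v_k-P\|_{L^\infty(V_k\cap B_1)}>2^{-s}. \tag{10}$$

We have $|D\psi_k|\le1$, and the oscillation of $D\psi_k$ on bounded sets tends to zero. So either $\psi_k(0)\to-\infty$, or $\psi_k$ converges locally uniformly to an affine function. Accordingly, $V_k$ converges to $V=\mathbb R^n$ or to a half-space $V$.

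In the second case, the boundary values of $v_k$ are

$$q_k(x')=r_k^{-s}\big[h_k-p_k(\cdot,\phi_k(\cdot))\big](r_kx').$$

They are locally bounded uniformly in $k$, by (10). Since $\phi_k(0)\to0$, the functions $\phi_k$ are bounded in $C^{m,\beta}(B_1')$. Thus (9) gives

$$[D^mq_k]_{C^\beta}\le 1/k+C\|p_k\|\to0.$$

By Taylor's formula, a subsequence of $q_k$ converges locally uniformly to a polynomial of degree at most $m$.

**Step 2: differential inequalities.** Let $G_k=\bar F_k$ in case (a), and $G_k=F_k(\cdot,0)$ in case (b). Define $H_k$ by (5), with

$$t_k=r_k^{s-2},\qquad M_k=D^2p_k,\qquad c_k=\begin{cases}0,&m=1,\\ f_k(0),&m=2.\end{cases}$$

Since $K_k\le1/k$, we have $t_k^{-1}(f_k(r_kx)-c_k)\to0$ uniformly on bounded sets.

Fix a symmetric matrix $N$. We show that there are continuous functions $\chi_k^N$, tending to zero uniformly, such that $z_k^N=v_k-\frac12x\cdot Nx-\chi_k^N$ satisfies

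$$\mathcal M^+(D^2z_k^N)\ge-H_k(N)-o(1),\qquad \mathcal M^-(D^2z_k^N)\le-H_k(N)+o(1) \tag{11}$$

in $V_k\cap B_R$, for each fixed $R$.

Put $N_k=M_k+t_kN$. Then $|N_k|\le C_Nr_k^{\sigma-2}$. For $m=1$ this holds because $M_k=0$, and for $m=2$ it follows from (9).

In case (a), take the corrector $w_{N_k}$ of $F_k$ and set

$$\chi_k^N(x)=r_k^{-s}\varepsilon_k^2\,w_{N_k}(r_kx/\varepsilon_k).$$

Up to an affine function, $r_k^sz_k^N(x/r_k)$ equals $u_k-\frac12x\cdot N_kx-\varepsilon_k^2w_{N_k}(x/\varepsilon_k)$. So (11) is Lemma 2, rescaled. Moreover, since $\sigma$ is $s$ or $2$,

$$|\chi_k^N|\le C_N\,\varepsilon_k^2\,r_k^{\sigma-2-s}=C_N\big(\varepsilon_k^\sigma/r_k^s\big)^{2/\sigma}\to0.$$

In case (b), take $\chi_k^N=0$. Then (11) follows directly from ellipticity, because (2) and $s-\sigma\le\gamma$ give

$$t_k^{-1}\big|F_k(N_k,r_kx/\varepsilon_k)-F_k(N_k,0)\big|\le C_N\,r_k^{\sigma-s+\gamma}\big(|x|/\varepsilon_k\big)^\gamma\le C_N(R/k)^\gamma .$$

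**Step 3: compactness.** Take $N=0$. By (10), the functions $z_k^0$ are uniformly bounded on $B_1(2e_n)\subset V_k$. They can therefore be touched from above and from below, inside this ball, by paraboloids of bounded opening. By (11), the numbers $H_k(0)$ are bounded. The $H_k$ are elliptic, hence uniformly Lipschitz, so we may assume that $H_k\to H$ locally uniformly.

Now apply (A) to $z_k^0$ in $V_k\cap B_{R+1}$. On $\partial V_k$, its values differ from a fixed polynomial by $o(1)$, by Step 1 and because $\chi_k^0\to0$. Therefore

$$\operatorname*{osc}_{V_k\cap B_\rho(x)}v_k\le C_R\,\rho^\mu+o(1),$$

uniformly in $x\in\overline{V_k}\cap B_R$ and $\rho\le1$. The Arzelà–Ascoli argument gives a subsequence and a function $v\in C(\overline V)$ such that

$$v_k(x_k)\to v(x)\quad\text{whenever }x_k\in\overline{V_k}\text{ and }x_k\to x. \tag{12}$$

In particular, $|v|\le C(1+|x|)^s$, and $v$ agrees on $\partial V$ with an element of $\mathcal P_m$.

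**Step 4: the limit equation.** By (11), (12) and stability,

$$\mathcal M^-(D^2v-N)\le-H(N)\le\mathcal M^+(D^2v-N)\quad\text{in }V,\text{ for every }N.$$

If a smooth function $\varphi$ touches $v$ from above at $x\in V$, the choice $N=D^2\varphi(x)$ gives $H(D^2\varphi(x))\ge0$. Touching from below gives the opposite inequality. So $H(D^2v)=0$ in $V$.

By Lemma 3, $v\in\mathcal P_m$. Then (12) gives $\|v_k-v\|_{L^\infty(V_k\cap B_1)}\to0$, which contradicts (10). ∎

## 5. Proof of Theorem 1

Let $\theta=\min\{\bar\alpha,\bar\gamma\}$ and $A=\max\{\bar c,\bar\kappa\}$. In (i), $\beta$ is given. In (ii), choose $\beta\le\alpha$ satisfying (4). In both cases we must bound $u$ in $C^{1,\sigma-1}(\overline\Omega)$.

Let $J$ be the sum of the norms of $f$ and $g$ in the statement. The maximum principle gives $\|u\|_\infty\le CJ$.

There is $r_0>0$, depending only on the boundary charts, such that for every $x_0\in\overline\Omega$ the set $(\Omega-x_0)/r_0$ agrees in $B_1$ with a set $U$ as in Section 4. Fix $x_0$. The function $r_0^{-2}u(x_0+r_0x)$ solves a problem of the form (6), with operator $F(M,y+x_0/\varepsilon)$, period $\varepsilon/r_0$, and $K\le CJ$. We keep the names $u,F,f,\varepsilon$ for this problem.

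**Large scales.** Let $\rho$ be the largest dyadic number with $\rho\le\delta\varepsilon$. Either $\rho=1$ or $\varepsilon<2\rho/\delta$. By the bound $E\le K$ in the first case, and by Proposition 4(a) in the second,

$$E(r)\le CJ(r^s+\rho^\sigma)\qquad\text{for dyadic }r\ge\rho. \tag{13}$$

Since $\sigma\ge m$, it follows that $\sum_{r\ge\rho}r^{-m}E(r)\le CJ$. Hence $\|P_\rho\|\le CJ$ by (8). The affine part $\ell$ of $P_\rho$ therefore satisfies

$$\|\ell\|\le CJ,\qquad |u-\ell|\le CJ\rho^\sigma\ \text{ in }U_\rho.$$

**Small scales.** The function $\tilde u(x)=\rho^{-\sigma}(u-\ell)(\rho x)$ solves (6) with period $\varepsilon/\rho\ge1/\delta$ and

$$\begin{aligned}\tilde F(X,y)&=\rho^{2-\sigma}F(\rho^{\sigma-2}X,y),&\tilde f(x)&=\rho^{2-\sigma}f(\rho x),\\ \tilde\phi(x')&=\rho^{-1}\phi(\rho x'),&\tilde h(x')&=\rho^{-\sigma}\big[h-\ell(\cdot,\phi(\cdot))\big](\rho x').\end{aligned}$$

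The hypotheses on $F$ and $\phi$ are preserved, and the term involving $f$ in $K$ does not increase. Also

$$[D^m\tilde h]_{C^\beta}\le\rho^{s-\sigma}\big([D^mh]_{C^\beta}+|D\ell|\big)\le CJ.$$

Thus $\tilde K\le CJ$. Proposition 4(b), scaled back, gives

$$E(r)\le CJ\rho^\sigma(r/\rho)^s\qquad\text{for dyadic }r\le\rho. \tag{14}$$

**Conclusion.** Since $m\le\sigma\le s$ and $m<s$, the estimates (13) and (14) yield

$$E(r)\le CJr^\sigma\ \text{ for all dyadic }r,\qquad \sum_{r\text{ dyadic}}r^{-m}E(r)\le CJ.$$

By (8), $\|P_r\|\le CJ$ for all dyadic $r$. So the affine part $\ell_r$ of $P_r$ satisfies $|u-\ell_r|\le CJr^\sigma$ in $U_r$. By (8) with $j=0,1$, the $\ell_r$ converge as $r\to0$ to an affine function $\ell_0$, and $|\ell_r-\ell_0|\le CJr^\sigma$ in $B_r$.

In the original variables, we have found for every $x_0\in\overline\Omega$ an affine function $L_{x_0}$ with

$$|DL_{x_0}|\le CJ,\qquad |u(x)-L_{x_0}(x)|\le CJ|x-x_0|^\sigma\quad\text{in }\Omega\cap B_{r_0}(x_0).$$

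Hence $u$ is differentiable, and $Du(x_0)=DL_{x_0}$.

If $x_0,x_1\in\overline\Omega$ and $0<d=|x_0-x_1|<r_0/2$, then $|L_{x_0}-L_{x_1}|\le CJd^\sigma$ on $\Omega\cap B_d(x_0)$. By (7),

$$|Du(x_0)-Du(x_1)|\le CJd^{\sigma-1}.$$

For $d\ge r_0/2$, the same bound follows from $|Du|\le CJ$. Since $\sigma-1=\beta$ in (i) and $\sigma-1=1$ in (ii), the theorem is proved. ∎
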